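\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\title{A short construction of constant mean curvature tubes\\ about a closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\frakJ}{{\mathfrak J}}
\newcommand{\frakN}{{\mathfrak N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\maketitle

\begin{abstract}
Mazzeo and Pacard showed that the thin tubes about a nondegenerate
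closed geodesic can be deformed, for radii outside a sequence of small
gaps, into constant mean curvature hypersurfaces which form a partial
foliation. We give a short, self-contained proof. The geometry reduces
to linearizing the mean curvature of a Euclidean cylinder, and the
analysis to a contraction in Sobolev spaces on a fixed manifold. The
$k$-th gap has length $\calO(k^{-3})$, in place of the original
$\calO(k^{-9/4})$.
\end{abstract}

\section{Introduction}

One way to find hypersurfaces of large constant mean curvature (CMC) in
a Riemannian manifold $(M^{n+1},g)$ is to perturb the boundary of a thin
neighbourhood of a submanifold. Ye \cite{Ye} did this for a point, and
obtained a foliation by CMC spheres around any nondegenerate critical
point of the scalar curvature. Mazzeo and Pacard \cite{MP} did it for a
closed geodesic. In that case a sequence of resonant radii has to be
avoided, and the foliation has gaps. The purpose of this paper is to
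give a simpler proof of their theorem.

Let $g$ be smooth, let $n\geq 2$, and let $\Gamma\subset M$ be a simple
closed geodesic of length $\Lambda$. Write $S=SN\Gamma$ for its unit
normal bundle. A radius $\rho$, a function $w$ on $S$ and a section
$\Phi$ of $N\Gamma$ determine the perturbed tube
\[
\calT_\rho(w,\Phi):=\Big\{\exp_p\big(\rho\,(1+w(p,\theta))\,\theta+\Phi(p)\big)
\;:\;(p,\theta)\in S\Big\}.
\]
The geodesic tube of radius $\rho$ is $\calT_\rho(0,0)$. The mean
curvature $H$ is the average of the principal curvatures, with the sign
which makes it positive on thin tubes. The resonant radii are the
numbers $a/k$, $k=1,2,\ldots$, where
\[
a:=\frac{\sqrt{n-1}\,\Lambda}{2\pi}.
\]

\begin{theorem}
Assume that the Jacobi operator of $\Gamma$ has trivial kernel. There
are constants $K$, $C$ and $k_0$ such that the intervals
\begin{equation}
I_k:=\Big(\frac{a}{k+1}+\frac{K}{k^3}\,,\ \frac{a}{k}-\frac{K}{k^3}\Big),
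\qquad k\geq k_0,
\label{eq:Ik}
\end{equation}
are nonempty, and such that for each $\rho\in I:=\bigcup_{k\geq k_0}I_k$
there are smooth $w_\rho$ and $\Phi_\rho$ with the following properties.
\begin{itemize}
\item[(i)] $\Sigma_\rho:=\calT_\rho(w_\rho,\Phi_\rho)$ is an embedded
hypersurface with $H\equiv\frac{n-1}{n\rho}$.
\item[(ii)] $\|w_\rho\|_{L^\infty}+\|\Phi_\rho\|_{L^\infty}\leq C\rho^2$.
\item[(iii)] The $\Sigma_\rho$, $\rho\in I$, are pairwise disjoint.
Their union is open, and they are the leaves of a smooth foliation of it.
\end{itemize}
\label{th:main}
\end{theorem}

By (ii), $\Sigma_\rho$ is a graph of height $\calO(\rho^3)$ over a tube
whose axis has been displaced by $\calO(\rho^2)$. Thus
Theorem~\ref{th:main} contains \cite[Theorem 1.1]{MP} and the estimates
which accompany it, where the endpoints of $I_k$ lie within
$\calO(k^{-9/4})$ of the resonant radii. We do not revisit the other
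results of that paper, which concern the index and a partial converse.

The starting point of our proof is taken from \cite{MP}: the form of the
perturbation, with the fibrewise linear part of $w$ replaced by a
translation $\Phi$, and the reduction to a fixed point problem. So is
the use of the parity and the smoothness of the leading error term.
There are three simplifications.

First, we never expand the normal or the fundamental forms of a
perturbed tube, which is the longest part of the construction in
\cite{MP}. We put $w=\rho^2v$ and $\Phi=\rho^2\phi$ from the outset and
absorb the translation into the coordinates. After rescaling, both the
metric and the hypersurface are within $\calO(\rho^2)$ of their
Euclidean models. The linearization at a round cylinder then gives the
mean curvature up to $\calO(\rho^4)$, and this is accurate enough.

Second, we do not rescale the function spaces along $\Gamma$. In the
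ordinary Sobolev spaces of $S$ the operator acting on $v$ is diagonal,
and inverting it amounts to one inequality between numbers. No H\"older
estimates or weights on the resonant component are needed.

Third, the contraction estimate also compares the solutions for any two
radii in $I$, whether or not they lie in the same interval. This gives
embeddedness, disjointness and the foliation together. Some such
comparison is needed across the gaps, since they are narrower than the
bound $C\rho^2$ on the displacement of the axis.

The closest later work is that of Mahmoudi, Mazzeo and Pacard
\cite{MMP}, who treat nondegenerate minimal submanifolds of any
dimension. They combine an expansion like that of \cite{MP} with
approximate solutions of high order and a study of spectral gaps. This
longer argument excludes a set of radii of smaller measure than ours, so
we make no claim that (\ref{eq:Ik}) is optimal. Ma \cite{Ma} uses a
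similar expansion to construct surfaces of Delaunay type along $\Gamma$.
The same resonance occurs for semilinear equations whose solutions
concentrate on curves \cite{MM,dPKW}, where Fourier series along the
curve are a familiar tool. Paying for a small divisor with derivatives,
as we do in (\ref{eq:inv2}), is also a classical device.

\section{The geometry of thin tubes}

\subsection{Fermi coordinates}

Let $\gamma(t)$, $t\in\R$, parametrize $\Gamma$ by arclength, and let
$E_1,\ldots,E_n$ be a parallel orthonormal normal frame along $\gamma$.
We use the coordinates $(t,x)\mapsto\exp_{\gamma(t)}(x_iE_i)$. The index
$0$ refers to $t$, Latin indices run from $1$ to $n$, and repeated
indices are summed.

After one period the frame changes by a constant orthogonal matrix.
Hence the product metric of $\R\times S^{n-1}$, the vector field
$\del_t$, and the covariant derivative $\nabla_\theta$ and Laplacian
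$\Delta_\theta$ of the fibres all descend to $S$. The Jacobi operator of
$\Gamma$ is
\[
\frakJ\phi:=\phi''+\calR\phi,\qquad \calR x:=R(x,\gamma')\gamma'.
\]
Here $\calR$ is symmetric, and $\langle\calR x,x\rangle$ is a sectional
curvature when $|x|=1$.

\begin{lemma}
In these coordinates $g=\delta+h^{(2)}+h^{(3)}+\calO(|x|^4)$, where
$\delta$ is the Euclidean metric and the coefficients of $h^{(d)}$ are
homogeneous polynomials of degree $d$ in $x$, depending smoothly on $t$.
Moreover
\begin{equation}
h^{(2)}_{00}=-\langle\calR x,x\rangle,\qquad
h^{(d)}_{\alpha j}\,x_j=0\quad(0\leq\alpha\leq n,\ d=2,3).
\label{eq:fermi}
\end{equation}
\label{le:fermi}
\end{lemma}
{\bf Proof:} Along the geodesic $r\mapsto(t,r\theta)$, the fields
$\del_t$ and $r\,\del_{x_i}$ are Jacobi fields with initial data
$(\gamma',0)$ and $(0,E_i)$. In a parallel frame, therefore,
\[
\del_t=\gamma'-\tfrac12r^2R(\gamma',\theta)\theta+\calO(r^3),\qquad
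\del_{x_i}=E_i+\calO(r^2).
\]
This gives $g=\delta+\calO(|x|^2)$ and the first identity. The second is
the Gauss lemma $g(\del_r,\cdot)=dr$, read degree by degree.
\hfill$\Box$

\subsection{The mean curvature of a perturbed tube}

For a pair $\xi=(v,\phi)$, consisting of a function on $S$ and a section
of $N\Gamma$, set
\[
D_\rho\xi:=\Big(\big((\rho\del_t)^i\nabla_\theta^jv\big)_{i+j\leq2},\
\phi,\ \phi',\ \phi''\Big).
\]
This is a section of a vector bundle $V\to S$ which does not depend on
$\rho$. Set also
\[
\calL_\rho:=\rho^2\del_t^2+\Delta_\theta+n-1 .
\]

\begin{proposition}
There are smooth functions $f_2,f_3$ on $S$, with $f_2$ even in
$\theta$, and a smooth function $Q$ on a neighbourhood of $\{0\}\times V$
in $\R\times V$, such that the mean curvature of
$\calT_\rho(\rho^2v,\rho^2\phi)$ satisfies
\begin{equation}
\frac{n\rho H-(n-1)}{\rho^2}
=f_2+\rho f_3-\calL_\rho v-\rho\,\langle\frakJ\phi,\theta\rangle
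+\rho^2\,Q(\rho,D_\rho\xi)
\label{eq:mc}
\end{equation}
whenever $\rho>0$ and $(\rho,D_\rho\xi)$ takes its values in that
neighbourhood.
\label{pr:mc}
\end{proposition}
{\bf Proof:} In this proof $\calO(\rho^j)$ means $\rho^j$ times a
function of $\rho$, the position and the components of $D_\rho\xi$ which
is smooth up to and including $\rho=0$.

\smallskip
\noindent{\bf Step 1: Rescaling.} Define coordinates $(s,y)$ by
\[
t=\rho s,\qquad x=\rho y+\rho^2\phi(t).
\]
The hypersurface becomes the graph $|y|=1+\rho^2v$ over the unit
cylinder, and $n\rho H$ is the sum of its principal curvatures in the
metric $\rho^{-2}g$. Since $dx=\rho\,(dy+\rho^2\phi'\,ds)$,
Lemma~\ref{le:fermi} gives $\rho^{-2}g=\delta+\rho^2\eta$, with
\begin{equation}
\eta=h^{(2)}+\rho\,h^{(3)}+2\langle\phi',dy\rangle\,ds+\rho\,\dot h
+\rho^2\,\tilde\eta(\rho,t,y,\phi,\phi').
\label{eq:eta}
\end{equation}
Here $h^{(d)}$ is written with $y,ds,dy$ in place of $x,dt,dx$, the
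tensor $\dot h:=\phi_l\,\del_{y_l}h^{(2)}$ is linear in $y$, and
$\tilde\eta$ is smooth. As $\del_s=\rho\del_t$, both $\eta$ and its first
derivatives in $(s,y)$ are $\calO(1)$.

\smallskip
\noindent{\bf Step 2: Linearization.} The mean curvature of a graph at a
point is a smooth function of the $2$-jet of the graph and the $1$-jet
of the metric. Here these jets differ by $\calO(\rho^2)$ from those of
the Euclidean unit cylinder. Evaluating the $1$-jet of $\rho^2\eta$ at
$y=\theta$ instead of $y=(1+\rho^2v)\theta$ changes it by
$\calO(\rho^4)$. So Taylor's formula gives
\begin{equation}
n\rho H=n-1+\rho^2\big(-\calL_\rho v+\calM(\eta)\big)+\calO(\rho^4).
\label{eq:taylor}
\end{equation}
The operator $\calL_\rho=\del_s^2+\Delta_\theta+n-1$ is the Jacobi
operator of the cylinder, and $\calM$ is the variation of the sum of its
principal curvatures with respect to the metric.

To find $\calM$, let $r=|y|$ and $\nu=\del_r$. To first order in
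$\varepsilon$, the unit normal to the level sets of $r$ in the metric
$\delta+\varepsilon\eta$ is
$\nu-\varepsilon\,\eta\nu+\frac\varepsilon2\eta(\nu,\nu)\nu$, and the
volume density is $1+\frac\varepsilon2\tr\eta$. Taking the divergence of
the normal, we get
\[
\calM(\eta)=\tfrac12\,\del_r\tr\eta
-\dv\big(\eta\nu-\tfrac12\,\eta(\nu,\nu)\,\nu\big)
\qquad\mbox{at } r=1,
\]
where the trace and the divergence are Euclidean.

\smallskip
\noindent{\bf Step 3: The terms of (\ref{eq:eta}).} The last term
contributes $\calO(\rho^2)$ to $\calM(\eta)$. By (\ref{eq:fermi}) we have
$h^{(d)}\nu=0$, so
\[
f_d:=\calM(h^{(d)})=\tfrac d2\,\tr h^{(d)}(t,\theta),\qquad d=2,3,
\]
and $f_2$ is even in $\theta$. The tensor $2\langle\phi',dy\rangle\,ds$
is trace free and sends $\nu$ to $\langle\phi',\nu\rangle\,\del_s$, so it
contributes $-\rho\langle\phi'',\theta\rangle$.

There remains $\dot h$. Differentiating $h^{(2)}_{ij}y_j=0$ in the
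direction $\phi$ and multiplying by $y_i$ gives $\dot h_{ij}y_iy_j=0$,
that is, $\dot h(\nu,\nu)=0$. Since $\dot h$ is linear in $y$, the
Laplacian in $y$ of this identity is
$4y_j\del_i\dot h_{ij}+2\dot h_{ii}=0$. Hence, at $r=1$,
\[
\dv(\dot h\nu)=\del_s(\dot h_{0j}y_j)+y_j\del_i\dot h_{ij}+\dot h_{ii}
=\tfrac12\dot h_{ii}+\calO(\rho).
\]
Also $\del_r\tr\dot h=\dot h_{00}+\dot h_{ii}$ there, so by
(\ref{eq:fermi})
\[
\calM(\dot h)=\tfrac12\dot h_{00}+\calO(\rho)
=-\langle\calR\phi,\theta\rangle+\calO(\rho).
\]
Altogether
$\calM(\eta)=f_2+\rho f_3-\rho\langle\frakJ\phi,\theta\rangle+\calO(\rho^2)$,
and (\ref{eq:taylor}) becomes (\ref{eq:mc}). Nothing here depends on the
choice of parallel frame, so $f_2$, $f_3$ and $Q$ are globally defined.
\hfill$\Box$

\section{The linear operator}

\subsection{Notation}

For the moment $K\geq\max(1,a^2)$ is a free parameter, and $k_0$ is the
least integer for which the interval (\ref{eq:Ik}) is nonempty. The
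interval $I_k$ is nonempty exactly when $k^2/(k+1)>2K/a$, and so for all
$k\geq k_0$. In particular $k>2K/a$ for these $k$, whence
\begin{equation}
\rho<\frac{a^2}{2K}<1\qquad\mbox{for all }\rho\in I.
\label{eq:small}
\end{equation}
From now on, constants denoted by $C$ are independent of $K$ and of the
radii.

Let $\|\cdot\|_\ell$ be the usual Sobolev norm of $H^\ell$ on $S$ or on
$\Gamma$, formed with unscaled derivatives. A function on $S$ splits as
$f=f^\perp+\langle\hat f,\theta\rangle$, where $\hat f$ is a section of
$N\Gamma$ and $f^\perp$ is orthogonal to the linear functions on each
fibre. This splitting is bounded on every $H^\ell$. Since $f_2$ is even,
$\hat f_2=0$. We work in the spaces
\[
\calX^\ell:=\big\{(v,\phi)\in H^{\ell+2}(S)\times H^{\ell+2}(\Gamma,N\Gamma)
:\hat v=0\big\},\qquad \|\xi\|_{\ell,\rho}:=\|D_\rho\xi\|_\ell .
\]
For each fixed $\rho>0$ this norm is equivalent to the usual one. The
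linear part of (\ref{eq:mc}) is, up to sign,
\[
A_\rho\xi:=\calL_\rho v+\rho\,\langle\frakJ\phi,\theta\rangle .
\]

\subsection{Bounds for the inverse}

\begin{proposition}
Fix an integer $\ell\geq0$. For $\rho\in I$, the map
$A_\rho:\calX^\ell\to H^\ell(S)$ is an isomorphism, and
\begin{align}
\|A_\rho^{-1}f\|_{\ell,\rho}&\leq\frac{C}{K\rho^2}\,\|f\|_\ell,
\label{eq:inv1}\\
\|A_\rho^{-1}f\|_{\ell,\rho}&\leq
C\big(\|f\|_{\ell+2}+\rho^{-1}\|\hat f\|_\ell\big).
\label{eq:inv2}
\end{align}
\end{proposition}
{\bf Proof:} The equation $A_\rho\xi=f$ splits into
$\rho\,\frakJ\phi=\hat f$ and $\calL_\rho v=f^\perp$. The operator
$\frakJ$ is self-adjoint, elliptic and injective, hence invertible, and
$\|\phi\|_{\ell+2}\leq C\rho^{-1}\|\hat f\|_\ell$. By (\ref{eq:small}),
$\rho^{-1}\leq C/(K\rho^2)$, so $\phi$ satisfies both bounds.

The operators $-\del_t^2$ and $-\Delta_\theta$ commute, and their sum is
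the Laplacian of $S$. Hence $L^2(S)$ has an orthonormal basis of joint
eigenfunctions, with eigenvalues which we call $\tau^2$ and $\lambda$.
In this basis $\|\cdot\|_\ell$ is equivalent to the Hilbert norm with
weights $(1+\tau^2+\lambda)^{\ell/2}$. The operator
$B_\rho:=1-\rho^2\del_t^2-\Delta_\theta$ has the eigenvalues
\[
b=1+\rho^2\tau^2+\lambda .
\]
For $i+j\leq2$ we have $(\rho|\tau|)^i(1+\lambda)^{j/2}\leq b$, so the
elliptic estimates on the fixed sphere $S^{n-1}$ give
$\|(\rho\del_t)^i\nabla_\theta^jv\|_\ell\leq C\|B_\rho v\|_\ell$.
Now $\calL_\rho=n-B_\rho$, and the eigenfunctions with $\lambda=n-1$ are
absent from $v$ and $f^\perp$. It therefore suffices to prove that
\begin{equation}
\frac{b}{|n-b|}\leq C\min\Big\{\frac1{K\rho^2}\,,\ 1+\tau^2\Big\}
\qquad\mbox{when }\lambda\neq n-1 .
\label{eq:mult}
\end{equation}

If $|n-b|\geq\frac12$, the left side is at most $2n+1$, and
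(\ref{eq:mult}) follows from (\ref{eq:small}). Suppose that
$|n-b|<\frac12$. Since $\lambda\in\{0,n-1,2n,\ldots\}$, this forces
$\lambda=0$. The eigenfunction then depends only on $t$, so
$|\tau|=2\pi j/\Lambda$ for an integer $j\geq0$, and
\[
n-b=(n-1)\big(1-j^2\rho^2/a^2\big).
\]
In particular $j\rho/a\geq\frac12$. If $\rho\in I_k$, then
$|a/j-\rho|\geq K/k^3$ and $1/k>\rho/a$. Therefore
\[
|n-b|\geq\Big|1-\frac{j\rho}a\Big|=\frac ja\,\Big|\frac aj-\rho\Big|
\geq\frac1{2\rho}\cdot\frac K{k^3}\geq\frac{K\rho^2}{2a^3}.
\]
As $b<n+1$, this is the first bound in (\ref{eq:mult}). The second
follows from the first, because $K\geq1$ and
$\rho^2\tau^2=b-1\geq\frac12$.
\hfill$\Box$

\section{Construction of the foliation}

\subsection{The leaves}

By Proposition~\ref{pr:mc}, the hypersurface
$\calT_\rho(\rho^2v,\rho^2\phi)$ has mean curvature $\frac{n-1}{n\rho}$
exactly when
\begin{equation}
P_\rho(\xi):=A_\rho\xi-f_2-\rho f_3-\rho^2Q(\rho,D_\rho\xi)=0 .
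\label{eq:P}
\end{equation}
Equivalently, $\xi$ is a fixed point of
\[
\frakN_\rho(\xi):=\xi-A_\rho^{-1}P_\rho(\xi)
=A_\rho^{-1}(f_2+\rho f_3)+\rho^2A_\rho^{-1}Q(\rho,D_\rho\xi).
\]

Fix an integer $m>n/2+2$, and let $\ell\in\{m-2,m\}$. Since
$\ell>\frac12\dim S$, the space $H^\ell(S)$ is an algebra which embeds in
$\calC^0$, and composition with a smooth function is a smooth map on
$H^\ell$ whose derivatives are bounded on bounded sets
\cite[Chapter 13]{Tay}. Thus, given $R$, for all sufficiently small
$\rho,\sigma$ and all sections $Z,Z'$ of $V$ of $H^\ell$ norm at most
$R$,
\begin{equation}
\begin{array}{rcl}
\|Q(\rho,Z)\|_\ell&\leq&C_R,\\[2mm]
\|Q(\rho,Z)-Q(\sigma,Z')\|_\ell&\leq&C_R\big(|\rho-\sigma|+\|Z-Z'\|_\ell\big).
\end{array}
\label{eq:Q}
\end{equation}
Combine this with (\ref{eq:small}) and (\ref{eq:inv1}). If $R$ is given
and $K$ is large enough, then for all $\rho\in I$ and all $\xi,\xi'$ in
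the ball $\|\cdot\|_{\ell,\rho}\leq R$,
\begin{equation}
\|\rho^2A_\rho^{-1}Q(\rho,D_\rho\xi)\|_{\ell,\rho}\leq\tfrac12,\qquad
\|\frakN_\rho(\xi)-\frakN_\rho(\xi')\|_{\ell,\rho}
\leq\tfrac12\|\xi-\xi'\|_{\ell,\rho}.
\label{eq:contr}
\end{equation}
We shall only use values of $R$ which are independent of $K$.

\begin{proposition}
There is a constant $C_0$ such that, for all large $K$ and all
$\rho\in I$, equation (\ref{eq:P}) has exactly one solution
$\xi_\rho=(v_\rho,\phi_\rho)$ in $\calX^m$ with
$\|\xi_\rho\|_{m,\rho}\leq C_0+1$. It is jointly smooth in
$(\rho,t,\theta)$.
\label{pr:exist}
\end{proposition}
{\bf Proof:} The functions $f_2,f_3$ are smooth and $\hat f_2=0$, so
(\ref{eq:inv2}) gives
\[
\|A_\rho^{-1}(f_2+\rho f_3)\|_{m,\rho}\leq C_0,
\]
with $C_0$ independent of $K$ and $\rho$. By (\ref{eq:contr}),
$\frakN_\rho$ is a contraction from the ball of radius $C_0+1$ into the
ball of radius $C_0+\frac12$. This proves existence and uniqueness.

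For smoothness we use the parameter trick, cf.\ \cite{Ang}. Translation
by $c$ in the variable $t$ is an isometry $T_c$ of $\calX^m$. The pair
$T_c\xi_\rho$ solves (\ref{eq:P}) with $f_2,f_3,\calR$ and $Q$ translated
by $c$. This translated equation depends smoothly on $(\rho,c,\xi)$. Its
derivative in $\xi$ at $c=0$, $\xi=\xi_\rho$ is
$A_\rho(\mathrm{Id}-d\frakN_\rho)$, which is invertible by
(\ref{eq:contr}). The implicit function theorem and the uniqueness just
proved show that $(\rho,c)\mapsto T_c\xi_\rho\in\calX^m$ is smooth for
$c$ near $0$. In particular $\phi_\rho(t)$ is smooth in $(\rho,t)$, and
$\rho\mapsto v_\rho$ is smooth with values in $H^{m+2}\subset\calC^4$.
With $\phi_\rho$ regarded as given, $v_\rho$ solves a scalar quasilinear
elliptic equation with smooth coefficients, namely the mean curvature
equation for a graph. Elliptic regularity, applied to this equation and
to its successive derivatives in $\rho$, shows that $v_\rho$ is jointly
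smooth.
\hfill$\Box$

\subsection{Comparison of two leaves}

\begin{lemma}
If $K$ is large, then for any two radii $\sigma\leq\rho$ in $I$,
\[
\rho^2\big(\|v_\rho-v_\sigma\|_{L^\infty}
+\|\phi_\rho-\phi_\sigma\|_{L^\infty}\big)\leq\frac CK\,(\rho-\sigma).
\]
\label{le:lip}
\end{lemma}
{\bf Proof:} We compare the solutions in $\calX^{m-2}$.
Proposition~\ref{pr:exist} gives
$\|v_\sigma\|_m+\|\phi_\sigma\|_{m+2}\leq C$, so the unscaled derivatives
of $\xi_\sigma$ of order at most two are bounded in $H^{m-2}$. Hence
\[
\|D_\rho\xi_\sigma\|_{m-2}\leq C,\qquad
\|(D_\rho-D_\sigma)\xi_\sigma\|_{m-2}
+\|(A_\rho-A_\sigma)\xi_\sigma\|_{m-2}\leq C(\rho-\sigma).
\]
Since $P_\sigma(\xi_\sigma)=0$, these bounds and (\ref{eq:Q}) give
$\|P_\rho(\xi_\sigma)\|_{m-2}\leq C(\rho-\sigma)$. By the definition of
$\frakN_\rho$,
\[
\xi_\rho-\xi_\sigma=\frakN_\rho(\xi_\rho)-\frakN_\rho(\xi_\sigma)
-A_\rho^{-1}P_\rho(\xi_\sigma).
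\]
Applying (\ref{eq:contr}) and (\ref{eq:inv1}) with $\ell=m-2$, we obtain
\[
\|\xi_\rho-\xi_\sigma\|_{m-2,\rho}\leq
\tfrac12\|\xi_\rho-\xi_\sigma\|_{m-2,\rho}+\frac{C}{K\rho^2}\,(\rho-\sigma).
\]
The lemma follows from the embedding $H^{m-2}\subset\calC^0$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:main}}

Set $w_\rho=\rho^2v_\rho$ and $\Phi_\rho=\rho^2\phi_\rho$. By
Proposition~\ref{pr:exist}, $\Sigma_\rho$ has the required mean
curvature, and $v_\rho$, $\nabla_\theta v_\rho$ and $\phi_\rho$ are
uniformly bounded. This gives (ii). It remains to prove embeddedness and
(iii).

On the open set $U:=\{(t,x)\in N\Gamma:|x|\in I\}$ define the smooth map
\[
\Psi(t,x):=\big(t,\,x+Y(t,x)\big),\qquad
Y(t,\rho\theta):=\rho^3v_\rho(t,\theta)\,\theta+\rho^2\phi_\rho(t).
\]
Then $\exp\circ\,\Psi$ maps $\{|x|=\rho\}$ onto $\Sigma_\rho$. Let
$\sigma\leq\rho$ lie in $I$, and let $\theta,\theta'$ be unit vectors in
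the same fibre. Lemma~\ref{le:lip}, the uniform bounds and
(\ref{eq:small}) give
\begin{align*}
|Y(t,\rho\theta)-Y(t,\sigma\theta)|&\leq
C\Big(\frac1K+\rho\Big)(\rho-\sigma)\leq\frac CK\,(\rho-\sigma),\\
|Y(t,\sigma\theta)-Y(t,\sigma\theta')|&\leq
C\sigma^3|\theta-\theta'|\leq\frac CK\,\sigma|\theta-\theta'| .
\end{align*}
On the other hand,
\[
|\rho\theta-\sigma\theta'|^2=(\rho-\sigma)^2+\rho\sigma\,|\theta-\theta'|^2 .
\]
We may therefore fix $K$ so large that $Y(t,\cdot)$ is
$\frac12$-Lipschitz on the whole of each fibre of $U$. Then $\Psi$ is
injective and its differential is everywhere invertible, so it is a
diffeomorphism onto an open subset of $N\Gamma$. By (\ref{eq:small}), if
$K$ is large this subset lies in a neighbourhood of the zero section on
which $\exp$ is a diffeomorphism. Thus $\exp\circ\,\Psi$ is a
diffeomorphism of $U$ onto an open subset of $M$, and it carries the
foliation of $U$ by the hypersurfaces $\{|x|=\rho\}$ to the family
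$\{\Sigma_\rho\}_{\rho\in I}$.
\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{Ang} S. Angenent, {\em Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{dPKW} M. del Pino, M. Kowalczyk and J. Wei, {\em Concentration
on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math.
{\bf 60} (2007), 113--146.

\bibitem{Ma} S. Ma, {\em Constant mean curvature surfaces of Delaunay
type along a closed geodesic}, arXiv:1412.4240.

\bibitem{MMP} F. Mahmoudi, R. Mazzeo and F. Pacard, {\em Constant mean
curvature hypersurfaces condensing on a submanifold}, Geom. Funct. Anal.
{\bf 16} (2006), 924--958; arXiv:math/0405564.

\bibitem{MM} A. Malchiodi and M. Montenegro, {\em Boundary concentration
phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl.
Math. {\bf 55} (2002), 1507--1568.

\bibitem{MP} R. Mazzeo and F. Pacard, {\em Foliations by constant mean
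curvature tubes}, Comm. Anal. Geom. {\bf 13} (2005), 633--670;
arXiv:math/0308044.

\bibitem{Tay} M. E. Taylor, {\em Partial Differential Equations III:
Nonlinear Equations}, Applied Mathematical Sciences 117, Springer, 1996.

\bibitem{Ye} R. Ye, {\em Foliation by constant mean curvature spheres},
Pacific J. Math. {\bf 147} (1991), 381--396.

\end{thebibliography}

\end{document}
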